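\documentclass[11pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=420pt,heightrounded]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\crr}{cr}

\title[The depth of logarithmic integrals]{On the Goncharov depth conjecture and a formula for the depth of logarithmic integrals}
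\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the depth of the integral of a product of logarithms with generic singular points, in every weight and for any number of points. For linear combinations of such integrals we prove Goncharov's criterion for depth $d$ in weight $n$ outside the range $2d+3\leq n\leq 3d+2$. Inside this range we prove it with $d+1$ in place of $d$.

We deduce that, in every weight, an iterated integral on the moduli space of points on $\mathbb{P}^1$ is a sum of classical polylogarithms modulo products if and only if its truncated cobracket vanishes. The proofs rest on an explicit basis for polynomial $1$-forms vanishing to a given order at the roots of type $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The depth of logarithmic integrals}
The multiple polylogarithm
\[
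\Li_{n_1,\dots,n_d}(a_1,\dots,a_d)=\sum_{0<k_1<\dots<k_d}\frac{a_1^{k_1}\cdots a_d^{k_d}}{k_1^{n_1}\cdots k_d^{n_d}}
\]
has weight $n_1+\dots+n_d$ and is given by a $d$-fold sum. Functional equations often allow one to manage with fewer summations. The \emph{depth} of a linear combination of multiple polylogarithms is the least $d$ such that, modulo products, it is a combination of polylogarithms with at most $d$ indices and arbitrary complex arguments. We give this a precise meaning by working in the Lie coalgebra $\cL$ of framed mixed Hodge--Tate structures, see \S\ref{SectionCorrelators}.

Rudenko proved that the depth never exceeds half of the weight \cite[Theorem 1.1]{Rud20}. It is much harder to find the depth of a given function. We do this for the \emph{logarithmic integrals}
\begin{equation}\label{FormulaIntegral}
\int_y^z \log^{\beta_1}(t-x_1)\cdots\log^{\beta_m}(t-x_m)\,\frac{dt}{t-x_b},\qquad 1\leq b\leq m.
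\end{equation}
Up to factorials, these are the Taylor coefficients at $\lambda=0$ of the incomplete Lauricella integrals $\int_y^z\prod_i(t-x_i)^{\lambda_i}\,dt/(t-x_b)$. For $m=2$ they reduce to Nielsen polylogarithms.

Let $\alpha_i$ be the number of occurrences of $x_i$ in (\ref{FormulaIntegral}), so that $\alpha_b=\beta_b+1$ and $\alpha_i=\beta_i$ for $i\neq b$. The weight is $n=\alpha_1+\dots+\alpha_m$. We call a finite set of complex numbers \emph{generic} if their pairwise differences are linearly independent in $\C^\times\otimes\Q$. For example, algebraically independent numbers are generic.

\begin{theorem}[A formula for the depth]\label{MainTheoremFormula}
Let $x_1,\dots,x_m,y,z$ be generic, with $m\geq2$, and assume that $\alpha_1\geq\dots\geq\alpha_m\geq1$. Put $r=\alpha_3+\dots+\alpha_m$. Put $\eta=1$ if $b\leq 2$ and $\eta=0$ otherwise. Then the depth of the integral \textup{(\ref{FormulaIntegral})} equals
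\begin{equation}\label{FormulaDepth}
\min\left(\Bigl\lfloor\frac n2\Bigr\rfloor,\ \ n-\alpha_1,\ \ r+\Bigl\lfloor\frac{\alpha_1+\alpha_2+\eta}{3}\Bigr\rfloor\right).
\end{equation}
For arbitrary distinct points this number is an upper bound.
\end{theorem}

For instance, the integrals of weight nine
\begin{gather*}
\int_y^z\log^4(t-x_1)\log^4(t-x_2)\,\frac{dt}{t-x_3},\\
\int_y^z\log^3(t-x_1)\log^4(t-x_2)\log(t-x_3)\,\frac{dt}{t-x_1}
\end{gather*}
have depth three and four, respectively. The case $m=2$ is essentially due to Charlton, Gangl and Radchenko \cite[\S3.3]{CGR19}, who found the bound $\lfloor (n+1)/3\rfloor$ for Nielsen polylogarithms.

\subsection{The depth conjecture}
Let $\bD$ be the truncated cobracket of $\cL$, in which all terms with a factor of weight one are discarded. Its $d$-th iterate $\bD^{[d]}$ vanishes on elements of depth at most $d$. The depth conjecture of Goncharov \cite[Conjecture 7.6]{Gon01} predicts the converse. For number fields, in the setting of Kupers, Rudenko and Sierra \cite{KRS26}, it implies Zagier's conjecture on the values of Dedekind zeta functions.

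The theorem of Rudenko covers the weights $n\leq 2d+1$, where $\bD^{[d]}$ vanishes identically. Beyond that, the conjecture is known for formal polylogarithms when $(n,d)=(4,1)$, by \cite{Gan16} and \cite{GR18}, and when $(n,d)=(6,2)$, by \cite{MR22} and \cite{Cha24}. Related structural results are proved in \cite{CGRR22} and \cite{CRR25}. Our next theorem treats logarithmic integrals in all weights and depths.

\begin{theorem}\label{MainTheoremCriterion}
Let $x_1,\dots,x_m,y,z$ be generic, and let $\xi$ be a rational linear combination of integrals \textup{(\ref{FormulaIntegral})} of weight $n\geq2$. Assume that $\bD^{[d]}\xi=0$ for some $d\geq1$.
\begin{enumerate}
\item If $n\geq 3d+3$, or $n\leq 2d+2$, or $d=1$, then $\xi$ has depth at most $d$.
\item In all cases $\xi$ has depth at most $d+1$.
\end{enumerate}
\end{theorem}

This falls short of the full conjecture in three ways. We treat only logarithmic integrals, the points have to be generic, and we lose one unit of depth when $d\geq 2$ and $2d+3\leq n\leq 3d+2$. The loss has a concrete source. We show in \S\ref{SectionFiveTerm} that for $n=3d+2$ the missing statement is a five-term relation for the Nielsen polylogarithm $S_{2d+1,d+1}$ modulo depth $d$. For $d=1$ this relation was proved in \cite{CGR19}. We do not know whether it holds for $d\geq2$.

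\subsection{Classical polylogarithms on \texorpdfstring{$\mathfrak{M}_{0,m+1}$}{the moduli space}}
For $d=1$ the restriction to logarithmic integrals can be removed. Put $S=\{x_1,\dots,x_m,\infty\}$ and let $\cA_n(S)\subseteq\cL_n$ be spanned by the Hodge correlators $\Cor(x_{i_0},\dots,x_{i_n})$, with repetitions allowed. For $n\geq2$ this is the space of all iterated integrals of weight $n$ on the moduli space $\mathfrak{M}_{0,m+1}$, together with multiple zeta values, taken modulo products and evaluated at the point $S$.

\begin{theorem}\label{MainTheoremClassical}
Let $x_1,\dots,x_m$ be generic and let $n\geq2$. An element $\xi\in\cA_n(S)$ is a linear combination of classical polylogarithms if and only if $\bD\xi=0$. For $n\neq5$ it is then a combination of $\Li_n(1)$ and of the values of $\Li_n$ at cross-ratios of points of $S$.
\end{theorem}

In particular, the depth conjecture holds on $\mathfrak{M}_{0,m+1}$ in weight five, the first weight in which it is open. The closest earlier result that we know is the computation of the Chen ranks of the pure braid group by Cohen and Suciu \cite{CS95}. It answers the analogous question for symbols, which do not see the terms of the cobracket containing zeta values.

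\subsection{On proofs of Theorems \ref{MainTheoremFormula} and \ref{MainTheoremCriterion}}
Let $V$ be the space of rational divisors of degree zero on $S$. The space of logarithmic integrals is dual to the module $M$ of polynomial $1$-forms on $V$ annihilated by the Euler field. This module is the metabelian quotient of the commutator of the fundamental Lie algebra of $\mathbb{P}^1\setminus S$.

We compare two filtrations on $M$. The first, $F^\bullet$, is by the order of vanishing at the roots $(a)-(b)\in V$. A root is the divisor of a coordinate on $\mathbb{P}^1$, and so an integral annihilated by $F^d$ has depth at most $d$. The second, $G^\bullet$, comes from the cobracket. Correlators of weights two and three act on $M$, and $G^d$ is spanned by the images of products of $d$ such operators. An integral killed by $\bD^{[d]}$ is annihilated by $G^d$. The problem is therefore to show that $G^d=F^d$.

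The ingredients have precedents. The action on $M$ is an infinitesimal form of the Gassner representation, and for three points it is the Hodge counterpart of the action studied by Ihara \cite{Iha86}. The use of binary forms for Nielsen polylogarithms comes from \cite{CGR19}. The roots form a star configuration in $\mathbb{P}(V)$, and our basis of $F^d$ is an analogue for $1$-forms of the monomial description of the symbolic powers of such configurations \cite{GHM13}.

The main new step is Proposition \ref{PropositionGeneration}. It says that, in weight at least $2d+2$, the operators map $F^{d-1}$ onto $F^d$, with a single exception in weight five. That exception is responsible for the whole range $2d+3\leq n\leq 3d+2$.

\subsection{Contents}
In \S\ref{SectionIntegrals} we relate logarithmic integrals to polynomial forms and compute their truncated cobracket. In \S\ref{SectionForms} we construct a basis of $M$ adapted to $F^\bullet$. In \S\ref{SectionAction} we compare $F^\bullet$ with $G^\bullet$. The three theorems are proved in \S\ref{SectionProofs}.

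\section{Logarithmic integrals and their cobracket}\label{SectionIntegrals}

\subsection{Hodge correlators and the depth filtration}\label{SectionCorrelators}
Let $\cL=\bigoplus_{n\geq1}\cL_n$ be the Lie coalgebra of framed mixed Hodge--Tate structures modulo products, with cobracket $\Delta$. We have $\cL_1=\C^\times\otimes\Q$, and we write $a\wedge b=a\otimes b-b\otimes a$. We recall some standard facts from \cite{Gon01} and \cite{Gon19}, using the sign conventions of \cite{MR22} and \cite{CMRR24}.

For $u_0,\dots,u_n\in\C$ there is a correlator $\Cor(u_0,\dots,u_n)\in\cL_n$. It is cyclically symmetric, and for $n\geq2$ it is invariant under affine transformations. It satisfies the shuffle relations: $\Cor(u_0,w)=0$ if $w$ is the shuffle product of two nonempty words. We have $\Cor(u_0,u_1)=\log(u_0-u_1)$ for $u_0\neq u_1$, $\Cor(u_0,u_0)=0$, and
\begin{equation}\label{FormulaCobracket}
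\Delta\Cor(u_0,\dots,u_n)=\sum_{\mathrm{cyc}}\ \sum_{i=1}^{n-1}\Cor(u_0,\dots,u_i)\wedge\Cor(u_0,u_{i+1},\dots,u_n).
\end{equation}
The iterated integral from $y$ to $z$ of the forms $dt/(t-u_i)$ has the class
\begin{equation}\label{FormulaIviaCor}
\II(y;u_1,\dots,u_n;z)=\Cor(z,u_1,\dots,u_n)-\Cor(y,u_1,\dots,u_n).
\end{equation}

Let $\cD_d\subseteq\cL_{\geq2}$ be the span of the multiple polylogarithms with at most $d$ indices. If $n\geq2$ and at most $d$ of the $u_i$ are nonzero, then (\ref{FormulaIviaCor}) lies in $\cD_d$. The truncated cobracket $\bD\colon\cL_{\geq2}\to\cL_{\geq2}\otimes\cL_{\geq2}$ is obtained from $\Delta$ by dropping the terms with a factor in $\cL_1$. Applying it $d$ times, each time to the last factor, we get $\bD^{[d]}\colon\cL_{\geq2}\to\cL_{\geq2}^{\otimes(d+1)}$. We use the following two results:
\begin{gather}
\bD^{[d]}(\cD_d)=0,\label{FormulaNecessary}\\
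\II(y;u_1,\dots,u_n;z)\in\cD_{\lfloor n/2\rfloor}\quad\text{for }n\geq2.\label{FormulaHalf}
\end{gather}
The first is \cite[Proposition 4.1]{MR22} and the second is \cite[Theorem 1.1]{Rud20}.

\subsection{Logarithmic integrals and polynomial forms}
Fix distinct complex numbers $x_1,\dots,x_m,y,z$ with $m\geq2$, and put $S=\{x_1,\dots,x_m,\infty\}$. Let
\[
V=\Bigl\{\lambda=\sum_{s\in S}\lambda_s\,(s)\ \Bigm|\ \lambda_s\in\Q,\ \sum_{s\in S}\lambda_s=0\Bigr\}.
\]
It has the basis $e_i=(x_i)-(\infty)$, with coordinates $\lambda_i=\lambda_{x_i}$. We allow vectors of $V$ as entries of correlators: $e_i$ stands for $x_i$, and we extend multilinearly. Inside a word, $\lambda^j$ denotes $j$ consecutive entries equal to $\lambda$. The shuffle relations give
\begin{equation}\label{FormulaPower}
\Cor(u,\lambda^j)=0\quad\text{for }j\geq2.
\end{equation}
For $w\in V^{\otimes n}$ put
\[
\langle w\rangle=\Cor(z,w)-\Cor(y,w)\in\cL_n.
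\]
This is a framing of the mixed Hodge structure on the torsor of paths from $y$ to $z$ in $\mathbb{P}^1\setminus S$, where a divisor is identified with the logarithmic form having it as its residue divisor. By functoriality, $\langle w\rangle$ does not change if we apply to $S$, $y$, $z$ and $w$ a projective transformation sending some point of $S$ to $\infty$. We call this property \emph{projective invariance}.

For $n\geq2$ let $W_n\subseteq\cL_n$ be the span of the elements $\langle\lambda^{n-1},v\rangle$ with $\lambda,v\in V$, and put $W=\bigoplus_{n\geq2}W_n$. The element $\langle\lambda^{n-1},e_b\rangle$ is the class of
\[
\frac1{(n-1)!}\int_y^z\Bigl(\sum_i\lambda_i\log\frac{t-x_i}{y-x_i}\Bigr)^{n-1}\frac{dt}{t-x_b}.
\]
So the class of the integral (\ref{FormulaIntegral}) is $\beta_1!\cdots\beta_m!$ times the coefficient of $\lambda_1^{\beta_1}\cdots\lambda_m^{\beta_m}$ in $\langle\lambda^{n-1},e_b\rangle$, and these classes span $W_n$.

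Let $R=\Sym(V^*)$. For a polynomial $1$-form $\psi$ on $V$ we write $\psi_\lambda(v)$ for its value at the point $\lambda$ on the vector $v$. Define
\[
M_n=\{\psi\in\Sym^{n-1}(V^*)\otimes V^*\mid\psi_\lambda(\lambda)=0\},\qquad M=\bigoplus_{n\geq2}M_n.
\]
By exactness of the Koszul complex, $M$ is the cokernel of $R\otimes\Lambda^3V^*\to R\otimes\Lambda^2V^*$. In particular, it is generated over $R$ by the forms $\lambda_a\,d\lambda_b-\lambda_b\,d\lambda_a$. Since $\langle\lambda^n\rangle=0$, there is a surjection
\begin{equation}\label{FormulaDuality}
M_n^*\lra W_n,\qquad\bigl(\psi\mapsto\psi_\lambda(v)\bigr)\longmapsto\langle\lambda^{n-1},v\rangle.
\end{equation}

For a word $w=w_1\dots w_n$ in the letters $x_i$ and for $t\in\{y,z\}$, formula (\ref{FormulaCobracket}) reads
\begin{equation}\label{FormulaWord}
\begin{split}
\Delta\Cor(t,w)={}&\sum_{p=1}^{n-1}\Cor(t,w_1\dots w_p)\wedge\Cor(t,w_{p+1}\dots w_n)\\
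&+\sum_{p<q}\Cor(w_p\dots w_q)\wedge\Cor(t,w_1\dots w_p\,w_{q+1}\dots w_n)\\
&-\sum_{p<q}\Cor(w_p\dots w_q)\wedge\Cor(t,w_1\dots w_{p-1}\,w_q\dots w_n).
\end{split}
\end{equation}

Suppose now that the points are generic. Let $\ff$ be the free Lie algebra on $V^*$ and put $\ff'=[\ff,\ff]$. The graded dual $\ff^\vee$ is the space of nonempty words in $V$ modulo shuffles. Choose a linear map $\cL_1\to V$ which sends $\log(z-x_i)$ to $e_i$ and kills the logarithms of all other differences of our points. It extends uniquely to a morphism of graded Lie coalgebras
\[
\pi\colon\cL\lra\ff^\vee.
\]
The cobracket of $\ff^\vee$ is injective in weights at least two. By induction on the weight, (\ref{FormulaCobracket}) shows that $\pi$ kills all correlators of the points $x_1,\dots,x_m,y$, and (\ref{FormulaWord}) shows that $\pi\Cor(z,w)$ is the class of $w$.

\begin{lemma}\label{LemmaDuality}
For generic points the map \textup{(\ref{FormulaDuality})} is an isomorphism, and $\pi$ maps $W_n$ isomorphically onto the annihilator of $[\ff',\ff']$ in $\ff_n^\vee$.
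\end{lemma}

\begin{proof}
Every element of $\ff'$ pairs to zero with the words $\lambda^j$. Hence $[\ff',\ff']$ pairs to zero with the word $(\lambda^{n-1},v)$, and the pairing of this word with $[h_1,[\dots[h_{n-2},[h,h']]\dots]]$ equals
\[
h_1(\lambda)\cdots h_{n-2}(\lambda)\bigl(h(\lambda)h'(v)-h'(\lambda)h(v)\bigr).
\]
We obtain a surjection of $R$-modules $\ff'/[\ff',\ff']\to M$. The source is generated by $\Lambda^2V^*$, and the Koszul relations hold in it by the Jacobi identity. So this map is an isomorphism. It is dual to the composition of (\ref{FormulaDuality}) with $\pi$.
\end{proof}

For generic points we use this lemma to identify $M_n$ with the dual of $W_n$.

\subsection{Roots and upper bounds for the depth}
The vectors $(a)-(b)\in V$ with $a\neq b$ are called \emph{roots}.

\begin{definition}
Let $F^d\subseteq M$ be the submodule of forms all of whose coefficients vanish to order at least $d$ at every root.
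\end{definition}

\begin{lemma}\label{LemmaUpper}
The map \textup{(\ref{FormulaDuality})} sends the annihilator of $F^d_n$ into $\cD_d$.
\end{lemma}

\begin{proof}
The image of the annihilator is spanned by the derivatives of order less than $d$ of the polynomials $\lambda\mapsto\langle\lambda^{n-1},v\rangle$ at the roots. Such a derivative at $(a)-(b)$ is a combination of elements $\langle v_1,\dots,v_n\rangle$ in which at least $n-d$ of the $v_i$ equal $(a)-(b)$. By projective invariance we may assume that $a=0$ and $b=\infty$. We then get a combination of integrals (\ref{FormulaIviaCor}) with at most $d$ nonzero letters.
\end{proof}

\subsection{The truncated cobracket}

\begin{proposition}\label{PropositionCobracket}
For any distinct points we have
\begin{equation}\label{FormulaCoaction}
\bD\langle\lambda^{n-1},v\rangle=\sum_{j=2}^{n-2}\ \sum_{i=1}^m\lambda_i\Cor(x_i,\lambda^{j-1},v)\wedge\langle\lambda^{n-j-1},e_i\rangle.
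\end{equation}
The same formula holds with $\Cor(z,\,\cdot\,)$ in place of $\langle\,\cdot\,\rangle$.
\end{proposition}

\begin{proof}
Apply (\ref{FormulaWord}) to $w=(\lambda^{n-1},v)$ and drop the terms with a factor of weight one. The first sum vanishes by (\ref{FormulaPower}). In the other two sums put $j=q-p\geq2$.

In the third sum the letters $w_p,\dots,w_{q-1}$ occur only in the left factor, and all of them equal $\lambda$. So this sum vanishes by (\ref{FormulaPower}) and cyclic symmetry. In the second sum the terms with $q<n$ vanish in the same way, because $w_{p+1}=\dots=w_q=\lambda$. The terms with $q=n$ give (\ref{FormulaCoaction}).
\end{proof}

\section{Forms vanishing at the roots}\label{SectionForms}

This section is elementary and uses only that $S$ is a finite set with at least three elements.

\subsection{Monomial forms}
For $\gamma\in\mathbb{Z}_{\geq0}^S$ put $|\gamma|=\sum_s\gamma_s$ and $\lambda^\gamma=\prod_s\lambda_s^{\gamma_s}$. We write $\gamma\pm s$ for the result of changing $\gamma_s$ by $\pm1$. For distinct $a,b\in\supp\gamma$ define
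\[
[\gamma;a,b]=\lambda^\gamma\,d\log(\lambda_a/\lambda_b)\in M_{|\gamma|}.
\]
These forms span $M$.

\begin{lemma}\label{LemmaOrder}
Let $|\gamma|=n$. Suppose that $\gamma_a+\gamma_b\leq n-d$, and that $\gamma_u+\gamma_v\leq n-d-1$ for every other two-element subset $\{u,v\}$ of $S$. Then $[\gamma;a,b]\in F^d$.
\end{lemma}

\begin{proof}
We have $[\gamma;a,b]=\lambda^{\gamma-a}d\lambda_a-\lambda^{\gamma-b}d\lambda_b$. At the root $(u)-(v)$ all $\lambda_s$ with $s\neq u,v$ vanish. So both coefficients vanish there to order at least $n-\gamma_u-\gamma_v-1$, and to order $n-\gamma_u-\gamma_v$ if $\{u,v\}=\{a,b\}$.
\end{proof}

\subsection{Reduced forms}
Fix distinct numbers $\varepsilon_s\in(0,1)$ for $s\in S$. Given $\gamma$, we call $h_s=\gamma_s+\varepsilon_s$ the \emph{height} of $s$, and $E(\gamma)=\sum_sh_s^2$ the \emph{energy} of $\gamma$. The difference of the heights of two distinct points is never an integer.

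\begin{definition}\label{DefinitionReduced}
Let $b$ be the highest point of $S$, let $c\in\supp\gamma$ be different from $b$, and let $e$ be the highest point of $S\setminus\{b,c\}$. The form $[\gamma;c,b]$ is \emph{reduced} if $h_b-h_e<1$. Its \emph{level} is $|\gamma|-\gamma_b-\gamma_e$.
\end{definition}

A reduced form of weight $n$ and level at least $d+1$ satisfies
\begin{equation}\label{FormulaInequalities}
\gamma_b+\gamma_c\leq n-d,\qquad\gamma_u+\gamma_v\leq n-d-1\quad\text{for }\{u,v\}\neq\{b,c\}.
\end{equation}
The first inequality holds because $\gamma_c\leq\gamma_b\leq\gamma_e+1$. For the second, one of $u,v$ lies outside $\{b,c\}$, so that $\gamma_u+\gamma_v\leq\gamma_b+\gamma_e$.

\begin{proposition}\label{PropositionBasis}
The reduced forms are a basis of $M$. Those of level at least $d+1$ are a basis of $F^d$.
\end{proposition}

\begin{proof}
First, we show that the reduced forms span $M$. Every monomial form with exponent $\gamma$ is a combination of the forms $[\gamma;c,b]$ with $b$ the highest point. The relation $\sum_s\lambda_s=0$ gives $\lambda^{\gamma-b}\sum_s(\lambda_s\,d\log\lambda_c-d\lambda_s)=0$, that is,
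\[
[\gamma;c,b]=-\sum_{s\neq b,c}[\gamma-b+s;c,s].
\]
If $[\gamma;c,b]$ is not reduced, then $E(\gamma-b+s)-E(\gamma)=2(h_s-h_b+1)<0$ for all $s\neq b,c$. The claim follows by induction on the energy.

Next, we attach a functional $\varphi_{\gamma,c}$ to each reduced form $[\gamma;c,b]$. Restrict a form to the affine hyperplane $\lambda_b=1$. The $\lambda_s$ with $s\neq b,e$ are coordinates on this hyperplane, centered at the root $(b)-(e)$. Let $\varphi_{\gamma,c}$ be the coefficient of
\[
\Bigl(\prod_{s\neq b,e}\lambda_s^{\gamma_s}\Bigr)\frac{d\lambda_c}{\lambda_c}.
\]
This is a Taylor coefficient whose order is one less than the level. So $\varphi_{\gamma,c}$ vanishes on $F^d$ if the level is at most $d$.

Let us evaluate $\varphi_{\gamma,c}$ on a reduced form $[\gamma';c',b']$ of the same weight. If $\gamma'=\gamma$, the value is $(-1)^{\gamma_e}$ for $c'=c$ and zero otherwise. Suppose that $\gamma'\neq\gamma$ and that the value is nonzero. Then $\gamma'_s\leq\gamma_s$ for all $s\neq b,e$. So $\gamma'$ is obtained from $\gamma$ by adding $N\geq1$ units at $b$ and $e$ and removing $N$ units elsewhere or from the other of these two points. Each added unit raises the energy by at least $2h_e+1$, and each removed unit lowers it by at most $2h_b-1$. Hence
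\[
E(\gamma')-E(\gamma)\geq2N(h_e-h_b+1)>0.
\]
Thus the matrix of values of the $\varphi_{\gamma,c}$ on the reduced forms is triangular with respect to the energy, with nonzero diagonal entries. In particular, the reduced forms are linearly independent.

Finally, the reduced forms of level at least $d+1$ lie in $F^d$ by (\ref{FormulaInequalities}) and Lemma \ref{LemmaOrder}. A combination of the remaining ones that lies in $F^d$ is killed by all $\varphi_{\gamma,c}$ of level at most $d$. By triangularity it is zero.
\end{proof}

\subsection{Restriction to triples}
For a three-element subset $T=\{a,b,c\}$ of $S$, let $V_T\subseteq V$ be the plane of divisors supported on $T$. Let $M(T)$ and $F^d(T)$ be the corresponding modules of forms on $V_T$. The module $M(T)$ is free of rank one with generator $\lambda_ad\lambda_b-\lambda_bd\lambda_a$, which vanishes at no root. Hence
\begin{equation}\label{FormulaTriple}
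F^d_n(T)=(\lambda_a\lambda_b\lambda_c)^d\,M_{n-3d}(T),
\end{equation}
and this space is zero for $n<3d+2$.

Let $U^d_n\subseteq F^d_n$ be spanned by the reduced forms of weight $n$ and level at least $d+1$ with $|\supp\gamma|\geq4$.

\begin{lemma}\label{LemmaRestriction}
For $n\geq3$ and $d\geq0$, restriction to the planes $V_T$ gives an exact sequence
\[
0\lra U^d_n\lra F^d_n\lra\bigoplus_{|T|=3}F^d_n(T)\lra0.
\]
\end{lemma}

\begin{proof}
If a reduced form has $\supp\gamma=\{b,c\}$, then $\gamma_e=0$, so $\gamma_b=\gamma_c=1$ and $n=2$. Thus $|\supp\gamma|\geq3$ for $n\geq3$. A monomial form restricts to zero on $V_T$ unless $\supp\gamma\subseteq T$. If $\supp\gamma=T$, then the points $b,c,e$ of Definition \ref{DefinitionReduced} are the three points of $T$. So the form is reduced for $S$ if and only if it is reduced for $T$, and the two levels agree. It remains to apply Proposition \ref{PropositionBasis} to $S$ and to each $T$.
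\end{proof}

\section{The action of correlators of weights two and three}\label{SectionAction}

From now on the points $x_1,\dots,x_m,y,z$ are generic.

\subsection{Operators on forms}
Let $\chi$ be a linear functional on $\cL_j$, with $j\geq2$, which vanishes on $W_j$. By Proposition \ref{PropositionCobracket}, the map $(\chi\otimes1)\bD$ sends $W_{n+j}$ to $W_n$. Its transpose $T_\chi\colon M_n\to M_{n+j}$ is given by
\begin{equation}\label{FormulaOperator}
(T_\chi\psi)_\lambda(v)=\sum_{i=1}^m\lambda_i\,\chi\bigl(\Cor(x_i,\lambda^{j-1},v)\bigr)\,\psi_\lambda(e_i).
\end{equation}
In particular, $T_\chi$ is $R$-linear. The definition of $T_\chi$ does not involve a coordinate on $\mathbb{P}^1$. By projective invariance, we may therefore use (\ref{FormulaOperator}) after sending any point of $S$ to $\infty$.

\begin{lemma}\label{LemmaRaise}
We have $T_\chi F^{d-1}\subseteq F^d$.
\end{lemma}

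\begin{proof}
By the preceding remark it is enough to consider a root $e_a=(x_a)-(\infty)$. Each polynomial $\lambda_i\Cor(x_i,\lambda^{j-1},v)$ vanishes at $\lambda=e_a$. For $i\neq a$ this is because $\lambda_i=0$, and for $i=a$ it follows from (\ref{FormulaPower}).
\end{proof}

We need two kinds of operators.

\begin{lemma}\label{LemmaTau}
For every $\theta\in\Lambda^3V^*$ there is an operator $\tau_\theta=T_\chi$ of weight two with
\begin{equation}\label{FormulaTau}
(\tau_\theta\psi)_\lambda(v)=\theta(\psi^\sharp,\lambda,v),\qquad\text{where }\ \psi^\sharp=\sum_{i=1}^m\lambda_i\,\psi_\lambda(e_i)\,e_i.
\end{equation}
If $a,a',b,c\in S$ are distinct, $a,a'\in\supp\gamma$ and $\theta=d\lambda_a\wedge d\lambda_b\wedge d\lambda_c$, then
\begin{equation}\label{FormulaMove}
\tau_\theta[\gamma;a,a']=[\gamma+b+c;c,b].
\end{equation}
\end{lemma}

\begin{proof}
By cyclic symmetry and the shuffle relation, $\Cor$ defines a linear map $\Lambda^3V\to\cL_2$. For $i<j<k$ the term $\log(x_i-x_j)\wedge\log(x_i-x_k)$ occurs in the cobracket of $\Cor(x_i,x_j,x_k)$ and of no other such correlator. So the map is injective. Its image is killed by $\pi$, and therefore meets $W_2$ only in zero. Hence $\theta$ extends to a functional $\chi$ on $\cL_2$ vanishing on $W_2$, and (\ref{FormulaOperator}) becomes (\ref{FormulaTau}).

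If $\psi=\sum_{s\in S}p_s\,d\lambda_s$, then $\sum_s\lambda_sp_s=0$ and
\[
\psi^\sharp=\sum_{s\in S}\lambda_sp_s\,(s)-p_\infty\lambda.
\]
The last term does not contribute to (\ref{FormulaTau}). For $\psi=[\gamma;a,a']$ the first term equals $\lambda^\gamma((a)-(a'))$. Thus $\tau_\theta\psi=\lambda^\gamma(\lambda_bd\lambda_c-\lambda_cd\lambda_b)$.
\end{proof}

\begin{lemma}\label{LemmaSigma}
There is an operator $\sigma=T_\chi$ of weight three such that for every triple $T=\{a,b,c\}$ in $S$ and every $\psi\in M$ we have
\[
(\sigma\psi)|_{V_T}=\lambda_a\lambda_b\lambda_c\;\psi|_{V_T}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\Cor(0,0,1,1)=-\Li_3(1)$. This element is nonzero because $\zeta(3)\neq0$. It is killed by $\pi$, so it does not lie in $W_3$. Choose $\chi$ vanishing on $W_3$ with $\chi(\zeta)=-1$.

Send $(a,b,c)$ to $(0,1,\infty)$, and take $\lambda,v\in V_T$ in (\ref{FormulaOperator}). Only the points $0$ and $1$ contribute, so $(\sigma\psi)|_{V_T}$ depends only on $\psi|_{V_T}$. The shuffle relations give $\Cor(0,1,0,1)=-2\zeta$ and $\Cor(0,0,0,1)=\Cor(0,1,1,1)=0$. Therefore
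\begin{gather*}
\Cor(0,\lambda^2,0)=\lambda_b^2\,\zeta,\qquad\Cor(1,\lambda^2,1)=\lambda_a^2\,\zeta,\\
\Cor(0,\lambda^2,1)=\Cor(1,\lambda^2,0)=-\lambda_a\lambda_b\,\zeta.
\end{gather*}
Substituting in (\ref{FormulaOperator}), we find that the generator $\lambda_ad\lambda_b-\lambda_bd\lambda_a$ of $M(T)$ is multiplied by $\chi(\zeta)\lambda_a\lambda_b(\lambda_a+\lambda_b)=\lambda_a\lambda_b\lambda_c$.
\end{proof}

\begin{definition}
Put $G^0=M$ and $G^d=\sigma G^{d-1}+\sum_\theta\tau_\theta G^{d-1}$.
\end{definition}

Each $G^d$ is an $R$-submodule of $M$, and $G^d\subseteq F^d$ by Lemma \ref{LemmaRaise}. A product of $d$ operators $T_{\chi_i}$ is the transpose of the map $(\chi_1\otimes\dots\otimes\chi_d\otimes1)\bD^{[d]}$. This proves the following lemma.

\begin{lemma}\label{LemmaLower}
If $\xi\in W_n$ and $\bD^{[d]}\xi=0$, then $\xi$ is annihilated by $G^d_n$.
\end{lemma}

\subsection{Generation of the filtration}

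\begin{proposition}\label{PropositionGeneration}
Let $d\geq1$ and $n\geq2d+2$.
\begin{enumerate}
\item We have $U^d_n\subseteq\sum_\theta\tau_\theta F^{d-1}_{n-2}$.
\item If $n<3d+2$, then $F^d_n=U^d_n$.
\item If $n\geq3d+2$ and $n\neq5$, then $F^d_n=U^d_n+\sigma F^{d-1}_{n-3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
To prove (1), take a reduced form $[\gamma;c,b]$ of weight $n$ and level at least $d+1$ with $|\supp\gamma|\geq4$. Put $H=n-d-1$, so that $2H\geq n$. By (\ref{FormulaInequalities}), a pair $\{u,v\}$ disjoint from $\{b,c\}$ satisfies $\gamma_u+\gamma_v\leq H$. Call such a pair \emph{tight} if equality holds.

There is at most one tight pair. Indeed, suppose that $\{u,v\}$ and $\{u',v'\}$ are tight, with $u'\notin\{u,v\}$. Since $b$ is the highest point, $\gamma_b\geq\gamma_{v'}$. The points $u,v,u',b,c$ are distinct, so
\[
n\geq(\gamma_u+\gamma_v)+(\gamma_{u'}+\gamma_b)+\gamma_c\geq2H+1,
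\]
which is impossible. Moreover, a tight pair is contained in $\supp\gamma$. Otherwise one of its points $u$ would have $\gamma_u=H$, and $\gamma_u+\gamma_b>H$ would contradict (\ref{FormulaInequalities}).

Let $\{a,a'\}$ be the tight pair if there is one, and any pair in $\supp\gamma\setminus\{b,c\}$ otherwise. Put $\gamma'=\gamma-b-c$. Then $\gamma'_a+\gamma'_{a'}\leq H$. Every other pair satisfies $\gamma'_u+\gamma'_v\leq H-1$. For a pair disjoint from $\{b,c\}$ this holds because the pair is not tight, and for a pair meeting $\{b,c\}$ it follows from (\ref{FormulaInequalities}). Since $H=(n-2)-(d-1)$, Lemma \ref{LemmaOrder} gives $[\gamma';a,a']\in F^{d-1}_{n-2}$. By (\ref{FormulaMove}), a suitable $\tau_\theta$ sends this form to $[\gamma;c,b]$.

Part (2) follows from Lemma \ref{LemmaRestriction} and (\ref{FormulaTriple}).

In part (3) we have $n-3\geq3$, so by Lemma \ref{LemmaRestriction} the space $F^{d-1}_{n-3}$ restricts onto $\bigoplus_TF^{d-1}_{n-3}(T)$. By Lemma \ref{LemmaSigma} and (\ref{FormulaTriple}), the subspace $\sigma F^{d-1}_{n-3}$ of $F^d_n$ restricts onto $\bigoplus_TF^d_n(T)$. The kernel of this restriction on $F^d_n$ is $U^d_n$.
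\end{proof}

\begin{corollary}\label{CorollaryFiltrations}
Let $d\geq0$.
\begin{enumerate}
\item If $n=2d+2$ or $n\geq3d+3$, then $G^d_n=F^d_n$.
\item If $n\geq2d+4$, then $F^{d+1}_n\subseteq G^d_n$.
\item If $d\geq1$, then $U^d_{3d+2}\subseteq G^d_{3d+2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We prove (1) and (2) by induction on $d$. Both are trivial for $d=0$, so let $d\geq1$.

If $n=2d+2$, then Proposition \ref{PropositionGeneration} gives $F^d_n\subseteq\sum_\theta\tau_\theta F^{d-1}_{2d}$, and $F^{d-1}_{2d}=G^{d-1}_{2d}$ by induction. If $n\geq3d+3$, then both $n-2$ and $n-3$ are at least $3(d-1)+3$, and we conclude in the same way. This proves (1).

For (2) apply Proposition \ref{PropositionGeneration} with $d+1$ in place of $d$. We have $F^d_{n-2}\subseteq G^{d-1}$ by induction. The term $\sigma F^d_{n-3}$ is needed only if $n\geq3d+5$. In that case $n-3\geq2d+2$, so $F^d_{n-3}\subseteq G^{d-1}$ as well.

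Finally, $U^d_{3d+2}\subseteq\sum_\theta\tau_\theta F^{d-1}_{3d}$, and $F^{d-1}_{3d}=G^{d-1}_{3d}$ by (1).
\end{proof}

\section{Depth reduction for logarithmic integrals}\label{SectionProofs}

\subsection{The five-term relation for Nielsen polylogarithms}\label{SectionFiveTerm}
Let $\crr(t,a,b,c)$ be the image of $t$ under the projective transformation sending $(a,b,c)$ to $(0,1,\infty)$. The Nielsen polylogarithm is $S_{p,q}(u)=(-1)^q\II(0;1^q,0^p;u)$, where the exponents denote repetition. Put
\[
\mathrm{V}_d(s_0,\dots,s_4)=\sum_{i=0}^4(-1)^iS_{2d+1,d+1}\bigl(\crr(s_0,\dots,\widehat{s_i},\dots,s_4)\bigr)\in\cL_{3d+2}.
\]
The main theorem of \cite{CGR19} states that $S_{3,2}$ satisfies the five-term relation modulo $\Li_5$ and products:
\begin{equation}\label{FormulaCGR}
\mathrm{V}_1(s_0,\dots,s_4)\in\cD_1.
\end{equation}
(The identity of symbols proved there holds in $\cL$ up to a constant. Specialization to the boundary shows that the constant lies in $\cD_1$, since multiple zeta values of weight five are multiples of $\Li_5(1)$ modulo products.)

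\begin{proposition}\label{PropositionFiveTerm}
Let $d\geq1$ and $n=3d+2$. The kernel of $\bD^{[d]}$ on $W_n$ equals the annihilator of $G^d_n$. It is spanned by the annihilator of $F^d_n$ and the elements
\begin{equation}\label{FormulaFiveTerm}
\mathrm{V}_d(z,a,b,c,e)-\mathrm{V}_d(y,a,b,c,e)\qquad\text{for distinct }a,b,c,e\in S.
\end{equation}
\end{proposition}

\begin{proof}
For an ordered triple $T=(a,b,c)$ put
\[
N_{abc}=S_{2d+1,d+1}\bigl(\crr(z,a,b,c)\bigr)-S_{2d+1,d+1}\bigl(\crr(y,a,b,c)\bigr).
\]
Up to sign, (\ref{FormulaFiveTerm}) equals $N_{bce}-N_{ace}+N_{abe}-N_{abc}$. Modulo shuffles, the word $1^{d+1}0^{2d+1}$ equals the shuffle product of $1^{d+1}$ and $0^{2d}$ followed by the letter $0$. Hence $N_{abc}$ lies in $W_n$. Up to a sign depending only on $d$, it pairs with a form $\psi$ by extracting the coefficient of $\lambda_a^{2d}\lambda_b^{d+1}d\lambda_a$ from $\psi|_{V_T}$, written in the coordinates $\lambda_a,\lambda_b$.

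For $\psi\in F^d_n$ write
\[
\psi|_{V_T}=\kappa_{abc}(\psi)\,(\lambda_a\lambda_b\lambda_c)^d(\lambda_ad\lambda_b-\lambda_bd\lambda_a).
\]
Then $N_{abc}$ pairs with $\psi$ to $\pm\kappa_{abc}(\psi)$, where the sign again depends only on $d$. By Lemma \ref{LemmaRestriction}, the map $\kappa$ identifies $F^d_n/U^d_n$ with the space of alternating $2$-cochains of the simplex with vertex set $S$.

Every $\omega\in M_2$ has the form $\omega_\lambda(v)=\vartheta(\lambda,v)$ with $\vartheta\in\Lambda^2V^*$. By Lemma \ref{LemmaSigma},
\[
\kappa_{abc}(\sigma^d\omega)=\vartheta\bigl((a)-(c),(b)-(c)\bigr).
\]
All $2$-cocycles arise in this way. So, by Corollary \ref{CorollaryFiltrations}(3), $G^d_n$ contains every $\psi\in F^d_n$ for which $\kappa(\psi)$ is a cocycle. Therefore the annihilator of $G^d_n$ is contained in the span described in the statement.

By Lemmas \ref{LemmaUpper} and \ref{LemmaLower} and by (\ref{FormulaNecessary}), it remains to show that $\bD^{[d]}$ kills (\ref{FormulaFiveTerm}). Compute $\bD^{[d]}N_{abc}$ from (\ref{FormulaCoaction}) after sending $(a,b,c)$ to $(0,1,\infty)$. Each term has one factor in $W$ and $d$ factors which are correlators of $0$ and $1$. Such correlators vanish in weight two and are multiples of $\zeta$ in weight three. As the total weight is $3d+2$, each term is a tensor product of $d$ copies of $\zeta$ and one copy of $\langle(a)-(c),(b)-(c)\rangle$, with a coefficient independent of the triple. The alternating sum of the elements $\langle(a)-(c),(b)-(c)\rangle$ over the faces of a tetrahedron is zero.
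\end{proof}

\subsection{Proof of Theorem \ref{MainTheoremCriterion}}
By Lemma \ref{LemmaLower}, the element $\xi$ is annihilated by $G^d_n$.

If $n\leq2d+1$, then $\xi\in\cD_d$ by (\ref{FormulaHalf}). If $n=2d+2$ or $n\geq3d+3$, then $G^d_n=F^d_n$ by Corollary \ref{CorollaryFiltrations}(1), so $\xi\in\cD_d$ by Lemma \ref{LemmaUpper}. For $d=1$ the only remaining weight is $n=5$, which is covered by Proposition \ref{PropositionFiveTerm} and (\ref{FormulaCGR}). This proves part (1).

If $n\leq2d+3$, then $\xi\in\cD_{d+1}$ by (\ref{FormulaHalf}). If $n\geq2d+4$, then $\xi$ is annihilated by $F^{d+1}_n$ by Corollary \ref{CorollaryFiltrations}(2), so $\xi\in\cD_{d+1}$ by Lemma \ref{LemmaUpper}. This proves part (2).\qed

\subsection{Proof of Theorem \ref{MainTheoremFormula}}
Let $\xi\in W_n$ be the class of (\ref{FormulaIntegral}), and let $K\geq1$ be the number (\ref{FormulaDepth}). We write forms in the coordinates $\lambda_1,\dots,\lambda_m$, as $\psi=\sum_{i=1}^mp_i\,d\lambda_i$. Up to a positive factor, $\xi$ is the image under (\ref{FormulaDuality}) of the functional
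\[
\Phi(\psi)=\text{the coefficient of }\lambda_1^{\alpha_1}\cdots\lambda_m^{\alpha_m}\text{ in }\lambda_bp_b.
\]
Put $A=\alpha_1+\alpha_2$ and $\mu=\lambda_3^{\alpha_3}\cdots\lambda_m^{\alpha_m}$. Let $P_i(\lambda_1,\lambda_2)$ be the coefficient of $\mu$ in $\lambda_ip_i$. For $\psi\in M_n$ this is a binary form of degree $A$. We have $\sum_iP_i=0$, and $\Phi(\psi)$ is the coefficient of $\lambda_1^{\alpha_1}\lambda_2^{\alpha_2}$ in $P_b$.

\medskip
\noindent\emph{The upper bound.} This part does not use genericity. The depth is at most $\lfloor n/2\rfloor$ by (\ref{FormulaHalf}). It is at most $n-\alpha_1$, because after translating $x_1$ to $0$ every word in $\xi$ has $n-\alpha_1$ nonzero letters.

For the third bound put $d=r+\lfloor(A+\eta)/3\rfloor$. By Lemma \ref{LemmaUpper} it suffices to show that $P_b=0$ for $\psi\in F^d_n$. The plane with coordinates $\lambda_1,\lambda_2$ contains the three pairwise nonproportional roots $e_1$, $e_2$ and $e_1-e_2$.

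For $i\geq3$ the form $P_i$ is a multiple of a derivative of $p_i$ of order $r-1$, restricted to this plane. So it vanishes to order at least $d-r+1$ at the three roots. Since $3(d-r+1)>A$, we get $P_i=0$. This settles the case $b\geq3$.

Suppose that $b\leq2$. We now have $P_1=-P_2=\lambda_1\lambda_2Q$ for a binary form $Q$ of degree $A-2$. The coefficients of $\mu$ in $p_1$ and $p_2$ are $\lambda_2Q$ and $-\lambda_1Q$. So $Q$ vanishes to order at least $d-r$ at the three roots. Since $3(d-r)>A-2$, we get $Q=0$.

\medskip
\noindent\emph{The lower bound.} By Lemma \ref{LemmaLower} and (\ref{FormulaNecessary}) it suffices to find $\psi\in G^{K-1}_n$ with $\Phi(\psi)\neq0$. For $K=1$ such a form shows that $\xi\neq0$.

\medskip
\noindent\textbf{Case 1: $K\leq2r$.} We construct a form $[\gamma;x_b,x_c]\in F^{K-1}_{2K}$ with $\gamma_{x_i}\leq\alpha_i$ for all $i$. It lies in $G^{K-1}$ by Corollary \ref{CorollaryFiltrations}(1), and hence so does
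\[
\psi=\lambda_\infty^{n-2K}\,[\gamma;x_b,x_c].
\]
Since $\lambda_\infty=-(\lambda_1+\dots+\lambda_m)$, the number $\Phi(\psi)$ is a multinomial coefficient up to sign, so it is nonzero.

By Lemma \ref{LemmaOrder} we need $|\gamma|=2K$, $\gamma_{x_b}+\gamma_{x_c}\leq K+1$, and $\gamma_u+\gamma_v\leq K$ for all other pairs. For $K=1$ take $\gamma_{x_b}=\gamma_{x_c}=1$ with any $c\neq b$. For $K\geq2$ put $q=\lfloor K/2\rfloor$ and $\Sigma=\sum_i\min(\alpha_i,q)$.

Suppose that $\Sigma\geq K+q$. Choose numbers $\gamma_{x_i}\leq\min(\alpha_i,q)$ with sum $K+q$ and with $\gamma_{x_b}\geq1$, and put $\gamma_\infty=K-q$. Some $c\neq b$ has $\gamma_{x_c}\geq1$, and all sums over pairs are at most $K$.

Suppose that $\Sigma<K+q$. Then $\alpha_2>q$. Indeed, otherwise $\Sigma$ would equal either $n\geq2K$ or $q+n-\alpha_1\geq q+K$. It follows that
\[
\sum_{i\geq3}\min(\alpha_i,q)<K-q\leq r.
\]
Hence $\alpha_3>q$, and the first inequality forces $K=2q+1$ and $m=3$. Take any $c\neq b$. Put $\gamma_{x_b}=\gamma_{x_c}=q+1$, and let $\gamma$ equal $q$ at the other two points of $S$.

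\medskip
\noindent\textbf{Case 2: $K>2r$.} Put $j=K-2r-\eta\geq0$, $u=\lambda_1+\lambda_2$ and $\omega=\lambda_1d\lambda_2-\lambda_2d\lambda_1$. We claim that
\[
\psi_j=(\lambda_1\lambda_2u)^j\omega\in G^j.
\]
We may assume that $j\geq1$. The cubic $\lambda_1\lambda_2u$ vanishes at all roots, so $\psi_j\in F^j$. The form $\omega$ restricts to zero on $V_T$ unless $T=\{x_1,x_2,s\}$, and on such a plane $u=-\lambda_s$. By Lemma \ref{LemmaSigma}, the form $\psi_j-(-\sigma)^j\omega$ restricts to zero on every $V_T$. So it lies in $U^j_{3j+2}$, and the claim follows from Corollary \ref{CorollaryFiltrations}(3).

For $i\geq3$ let $\tau_i=\tau_\theta$ with $\theta=d\lambda_1\wedge d\lambda_2\wedge d\lambda_i$. Formula (\ref{FormulaTau}) gives
\[
\tau_i\omega=\lambda_1\lambda_2(\lambda_i\,du-u\,d\lambda_i),\qquad\tau_i^2\omega=-\lambda_1\lambda_2\lambda_i(u+\lambda_i)\,\omega.
\]
If $b\leq2$, apply to $\psi_j$ the operators $\tau_i^{2\alpha_i}$ for all $i\geq3$. If $b\geq3$, apply these operators for $i\neq b$ and then apply $\tau_b^{2\alpha_b-1}$. In both cases we apply $2r+\eta-1$ operators, so the result lies in $G^{K-1}$. For this form we have
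\[
P_b=\pm(\lambda_1\lambda_2)^{K-r}\,u^{K-r-\eta}.
\]
By the definition of $K$ we have $3(K-r)-\eta\leq A$ and $K-r\leq\alpha_2$. Multiplying by a power of $u$, we get $\psi\in G^{K-1}_n$ with $P_b=\pm(\lambda_1\lambda_2)^{K-r}u^{A-2(K-r)}$. Then
\[
\Phi(\psi)=\pm\binom{A-2(K-r)}{\alpha_2-(K-r)}\neq0.
\]
This proves Theorem \ref{MainTheoremFormula}.\qed

\subsection{Proof of Theorem \ref{MainTheoremClassical}}
We use two standard facts about iterated integrals on moduli spaces, see \cite{Bro09} and \cite{Gon02}. Put $S'=S\cup\{z\}$ and let $n\geq2$.

First, the space $\cA_n(S')$ does not depend on which point of $S'$ is placed at $\infty$. In particular, it contains the classical and Nielsen polylogarithms of weight $n$ of cross-ratios of points of $S'$.

Second, we have
\begin{equation}\label{FormulaFibration}
\cA_n(S')\cap\ker\pi=\cA_n(S).
\end{equation}
We recall the reason. Regard correlators as framed variations on the configuration space. By the fibration sequence in \cite[\S3.1]{MR22}, the symbol of an element of $\cA_n(S')$ is the symbol of $\Cor(z,w)$ plus that of an element of $\cA_n(S)$, for some $w\in V^{\otimes n}$. A framed variation with zero symbol is constant modulo products \cite{HZ87}. Specialization to the boundary shows that this constant is a combination of multiple zeta values, so it lies in $\cA_n(S)$. Finally, $\pi\Cor(z,w)=0$ only if $w$ is a sum of shuffles, and then $\Cor(z,w)=0$.

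The condition $\bD\xi=0$ is necessary by (\ref{FormulaNecessary}). We prove that it is sufficient by induction on the number of points. For three points we may take $S=\{0,1,\infty\}$. Then $\xi$ is a combination of multiple zeta values and $\Delta\xi=\bD\xi=0$. By the theory of mixed Tate motives over $\mathbb{Z}$ \cite{DG05}, $\xi$ is a rational multiple of $\Li_n(1)$.

Now let $\xi\in\cA_n(S')$ with $\bD\xi=0$. Choose an auxiliary point $y$ such that all the points together are generic. Since $\pi$ is a morphism of graded Lie coalgebras, $\pi(\xi)$ annihilates $[\ff',\ff']$. By Lemma \ref{LemmaDuality}, there is a combination $w$ of words $(\lambda^{n-1},v)$ with $\pi(\xi)=\pi\langle w\rangle$. By (\ref{FormulaFibration}) we have $\xi-\Cor(z,w)\in\cA_n(S)$.

Let $\chi$ be a functional as in \S\ref{SectionAction}. The map $(\chi\otimes\pi)\bD$ kills $\xi$ and $\cA_n(S)$, so it kills $\Cor(z,w)$. By Proposition \ref{PropositionCobracket},
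\[
\pi\bigl((\chi\otimes1)\bD\langle w\rangle\bigr)=(\chi\otimes\pi)\bD\Cor(z,w)=0.
\]
Since $\pi$ is injective on $W$, the element $\langle w\rangle$ is annihilated by $G^1_n$.

For $n\neq5$ we have $G^1_n=F^1_n$. For $n\geq4$ this is Corollary \ref{CorollaryFiltrations}(1). For $n\leq3$ every reduced form has level one, so $F^1_n=0$. The annihilator of $F^1_n$ is spanned by the elements $\langle\rho^{n-1},v\rangle$ with $\rho$ a root. By projective invariance and the shuffle relations, these are combinations of the elements
\[
\Li_n\bigl(\crr(z,a,b,c)\bigr)-\Li_n\bigl(\crr(y,a,b,c)\bigr),\qquad a,b,c\in S.
\]
For $n=5$ we must add the elements (\ref{FormulaFiveTerm}) with $d=1$, by Proposition \ref{PropositionFiveTerm}.

The terms containing $y$ are killed by $\pi$. Hence $\pi(\xi)=\pi(\xi')$, where $\xi'$ is a combination of the elements $\Li_n(\crr(z,a,b,c))$ and, if $n=5$, of the elements $\mathrm{V}_1(z,a,b,c,e)$. We have $\xi'\in\cA_n(S')$, and $\xi'\in\cD_1$ by (\ref{FormulaCGR}). By (\ref{FormulaFibration}), the difference $\xi-\xi'$ lies in $\cA_n(S)$. It is killed by $\bD$, so the induction hypothesis applies to it. This proves Theorem \ref{MainTheoremClassical}.\qed

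\begin{thebibliography}{CMRR24}

\bibitem[Bro09]{Bro09}
F.~Brown.
\newblock Multiple zeta values and periods of moduli spaces $\overline{\mathfrak{M}}_{0,n}$.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 42(3):371--489, 2009.

\bibitem[CGR19]{CGR19}
S.~Charlton, H.~Gangl, and D.~Radchenko.
\newblock On functional equations for Nielsen polylogarithms.
\newblock arXiv:1908.04770, 2019.

\bibitem[CGRR22]{CGRR22}
S.~Charlton, H.~Gangl, D.~Radchenko, and D.~Rudenko.
\newblock On the Goncharov depth conjecture and polylogarithms of depth two.
\newblock arXiv:2210.11938, 2022.

\bibitem[Cha24]{Cha24}
S.~Charlton.
\newblock Symmetries of weight 6 multiple polylogarithms and Goncharov's Depth Conjecture.
\newblock arXiv:2405.13853, 2024.

\bibitem[CMRR24]{CMRR24}
S.~Charlton, A.~Matveiakin, D.~Radchenko, and D.~Rudenko.
\newblock The Hopf algebra of formal multiple polylogarithms.
\newblock arXiv:2411.15071, 2024.

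\bibitem[CRR25]{CRR25}
S.~Charlton, D.~Radchenko, and D.~Rudenko.
\newblock Multiple polylogarithms and the Steinberg module.
\newblock arXiv:2505.02202, 2025.

\bibitem[CS95]{CS95}
D.~Cohen and A.~Suciu.
\newblock The Chen groups of the pure braid group.
\newblock In {\em The \v{C}ech centennial}, volume 181 of {\em Contemp. Math.}, pages 45--64. Amer. Math. Soc., 1995.

\bibitem[DG05]{DG05}
P.~Deligne and A.~Goncharov.
\newblock Groupes fondamentaux motiviques de Tate mixte.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 38(1):1--56, 2005.

\bibitem[Gan16]{Gan16}
H.~Gangl.
\newblock Multiple polylogarithms in weight 4.
\newblock arXiv:1609.05557, 2016.

\bibitem[GHM13]{GHM13}
A.~V. Geramita, B.~Harbourne, and J.~Migliore.
\newblock Star configurations in $\mathbb{P}^n$.
\newblock {\em J. Algebra}, 376:279--299, 2013.

\bibitem[Gon01]{Gon01}
A.~Goncharov.
\newblock Multiple polylogarithms and mixed Tate motives.
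\newblock arXiv:math/0103059, 2001.

\bibitem[Gon02]{Gon02}
A.~Goncharov.
\newblock Periods and mixed motives.
\newblock arXiv:math/0202154, 2002.

\bibitem[Gon19]{Gon19}
A.~Goncharov.
\newblock Hodge correlators.
\newblock {\em J. Reine Angew. Math.}, 748:1--138, 2019.

\bibitem[GR18]{GR18}
A.~Goncharov and D.~Rudenko.
\newblock Motivic correlators, cluster varieties and Zagier's conjecture on $\zeta_F(4)$.
\newblock arXiv:1803.08585, 2018.

\bibitem[HZ87]{HZ87}
R.~Hain and S.~Zucker.
\newblock Unipotent variations of mixed Hodge structure.
\newblock {\em Invent. Math.}, 88(1):83--124, 1987.

\bibitem[Iha86]{Iha86}
Y.~Ihara.
\newblock Profinite braid groups, Galois representations and complex multiplications.
\newblock {\em Ann. of Math. (2)}, 123(1):43--106, 1986.

\bibitem[KRS26]{KRS26}
A.~Kupers, D.~Rudenko, and I.~Sierra.
\newblock Mixed Tate motives over number fields.
\newblock arXiv:2608.26392, 2026.

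\bibitem[MR22]{MR22}
A.~Matveiakin and D.~Rudenko.
\newblock Cluster polylogarithms I: Quadrangular polylogarithms.
\newblock arXiv:2208.01564, 2022.

\bibitem[Rud20]{Rud20}
D.~Rudenko.
\newblock On the Goncharov depth conjecture and a formula for volumes of orthoschemes.
\newblock arXiv:2012.05599, 2020.

\end{thebibliography}

\end{document}
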